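# Convergent Wick star products on Riemann surfaces and Carleson sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hyperbolic Riemann surfaces $X=\mathbb D/\Gamma$ for which the canonical Wick star product is a convergent deformation quantization. If the limit set of $\Gamma$ is a Carleson set, we construct a Fréchet algebra, dense in $C^\infty(X)$, on which the star product converges for every $\hbar$ in the deformation domain of the disk. The product is holomorphic in $\hbar$ and has its asymptotic expansion in the topology of this algebra. For every other surface, convergence for even one value of $\hbar$ is impossible on any non-trivial self-adjoint algebra that is stable under the first order term of the star product. In particular, a surface of finite topological type can be quantized in this way if and only if it has infinite area.

## 1. Introduction

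The convergence of star products has been a basic problem of deformation quantization since its beginnings [1]; see [18] for a survey. The model case with curvature is the unit disk $\mathbb D$. Its Wick star product goes back to Berezin [4] and to Cahen, Gutt and Rawnsley [7]. Convergence on a Fréchet algebra was established by Beiser and Waldmann [3] and by Kraus, Roth, Schötz and Waldmann [12]. Building on work of Schmitt and Schötz [16], Heins, Moucha, Roth and Sugawa [9] expressed the product through the Peschl–Minda derivatives:
$$
f\star_\hbar g=\sum_{n=0}^\infty \frac{B_n(f,g)}{n!\,(1/\hbar)_n},\qquad B_n(f,g):=\overline D^nf\cdot D^ng. \tag{1.1}
$$
Here $(\nu)_n=\nu(\nu+1)\cdots(\nu+n-1)$, and the arguments of $B_n$ are ordered opposite to [9]. The series converges for all $\hbar$ in the deformation domain
$$
\mathscr D:=\mathbb C^*\setminus\{-1/n: n\in\mathbb N\},
$$
provided $f$ and $g$ extend holomorphically to $\Omega=\{(z,w)\in\hat{\mathbb C}^2: zw\ne1\}$.

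The operators $B_n$ are conformally invariant, so (1.1) makes sense on every hyperbolic Riemann surface $X=\mathbb D/\Gamma$. However, Kraus, Roth, Schleißinger and Waldmann [11] found that the $\Gamma$-invariant functions in $\mathcal H(\Omega)$ commute unless $X$ is simply connected. They are constant unless $X$ is at most doubly connected. The operator algebraic quantizations of [10, 13, 15] and the integral formulas of [5] apply to more surfaces, but do not concern the convergence of (1.1) on a fixed algebra. This leaves the question of which surfaces carry such an algebra at all.

In this paper we show that the answer depends only on the size of the limit set $\Lambda$ of $\Gamma$. The decisive property is Carleson's condition
$$
\int_{\partial\mathbb D}\log \operatorname{dist}(\zeta,\Lambda)\,|d\zeta|>-\infty. \tag{1.2}
$$
If (1.2) holds, then (1.1) converges for **all** $\hbar\in\mathscr D$ on a Fréchet algebra that is dense in $C^\infty(X)$, independent of $\hbar$, and stable under all $B_n$. This covers every finitely connected plane domain with a non-degenerate boundary component. If (1.2) fails, then **no** $\hbar\in\mathscr D$ gives convergence on any algebra that contains a non-constant function and is stable under complex conjugation and $B_1$. This covers all compact surfaces of genus at least two. The precise statement is Theorem 6.1.

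Both directions rest on boundary regularity. Convergence on an algebra produces a Hölder continuous holomorphic function that vanishes on $\Lambda$, which forces (1.2). Conversely, (1.2) provides holomorphic functions that vanish to infinite order on $\Lambda$, and our observables are Poincaré series built from them. The underlying function theory is due to Carleson [8] and to Taylor and Williams [17]. Pommerenke [14] linked Carleson sets to automorphic forms. Our symbol classes are modelled on the Toeplitz calculus of [6], and the recursive choice of seminorms is in the spirit of [3].

The paper is organized as follows. Section 2 fixes notation and extends observables to the bidisk. Section 3 proves that (1.2) is necessary. In Section 4 we write the star product as an integral of Hadamard products, which removes $\hbar$ from the estimates. Section 5 contains these estimates for Poincaré series, and Section 6 the main theorem.

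## 2. Peschl–Minda derivatives and holomorphic extension

We put $\mathbb T=\partial\mathbb D$, $\nu=1/\hbar$ and $\kappa_n=n!/(\nu)_n$. Then
$$
|\kappa_n|\asymp(n+1)^{1-\operatorname{Re}\nu} \tag{2.1}
$$
locally uniformly for $\hbar\in\mathscr D$. Throughout, $\Gamma\subseteq\operatorname{Aut}(\mathbb D)$ is discrete and torsion-free, and functions on $X=\mathbb D/\Gamma$ are viewed as $\Gamma$-invariant functions on $\mathbb D$. We write $\delta(z)=\operatorname{dist}(z,\Lambda)$, with $\delta\equiv1$ if $\Gamma$ is trivial. Thus $1-|z|\le\delta(z)\le2$. We call $\Lambda$ a *Carleson set* if $\log\delta$ is integrable on $\mathbb T$. Two classical facts will be used.

* **(C1)** If $h\not\equiv0$ is holomorphic in $\mathbb D$, Hölder continuous on $\overline{\mathbb D}$ and zero on $\Lambda$, then $\Lambda$ is a Carleson set [8]. Indeed, $|h|\le C\delta^\alpha$ and $\log|h|\in L^1(\mathbb T)$.
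* **(C2)** If $\Lambda$ is a Carleson set, there is a holomorphic function without zeros in $\mathbb D$ that is smooth on $\overline{\mathbb D}$ and vanishes on $\Lambda$ with all its derivatives [17].

The Peschl–Minda derivatives of a smooth function are given by
$$
D^0f=f,\qquad D^{n+1}f=(1-|z|^2)\,\partial D^nf-n\bar z\,D^nf,\qquad \overline D^nf=\overline{D^n\bar f}. \tag{2.2}
$$
The operators $B_n$ commute with $\operatorname{Aut}(\mathbb D)$; see [9, Section 5].

A function $F\in\mathcal H(\mathbb D^2)$ is determined by its *trace* $z\mapsto F(z,\bar z)$. For $\gamma\in\operatorname{Aut}(\mathbb D)$ we put $\bar\gamma(w)=\overline{\gamma(\bar w)}$ and
$$
F^\gamma(z,w)=F(\gamma z,\bar\gamma w),\qquad F^*(z,w)=\overline{F(\bar w,\bar z)}.
$$
On traces, these operations are composition with $\gamma$ and complex conjugation. As in [9], the expansions
$$
F\Big(\frac{z+u}{1+wu},w\Big)=\sum_n \frac{D_z^nF(z,w)}{n!}u^n,\qquad F\Big(z,\frac{w+v}{1+zv}\Big)=\sum_n \frac{D_w^nF(z,w)}{n!}v^n \tag{2.3}
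$$
define the holomorphic extensions of $D^n$ and $\overline D^n$. Accordingly $B_n(F,G)=D_w^nF\cdot D_z^nG$. In particular, $B_1(F,G)=(1-zw)^2F_wG_z$, where subscripts denote partial derivatives.

**Lemma 2.1 (Extension to the bidisk).** *Let $f\in C^\infty(\mathbb D)$ and $\hbar\in\mathscr D$, and suppose that the series $\bar f\star_\hbar f$ converges locally uniformly. Then $f$ is the trace of some $F\in\mathcal H(\mathbb D^2)$. For every compact $K\subset\mathbb D$,*
$$
|F(z,w)|\le C\,(1-|z|)^{-1-|\nu|},\qquad z\in\mathbb D,\ w\in K.
$$

*Proof.* Put $a_n=D^nf/n!$. The series in question is $\sum\kappa_n|a_n|^2$, so (2.1) gives $|a_n|\le C(n+1)^{|\nu|}$ on compact sets. Hence
$$
F(z,\bar y):=\sum_{n=0}^\infty a_n(y)\,u^n,\qquad u=\frac{z-y}{1-\bar yz}, \tag{2.4}
$$
converges locally uniformly. It is holomorphic in $z$, has trace $f$ and satisfies the estimate.

We have $(1-|y|^2)\partial_yu=-(1+\bar yu)$. Together with (2.2), this gives
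$$
(1-|y|^2)\,\partial_y\sum_{n=0}^N a_n(y)u^n=(N+1)\,a_{N+1}(y)\,u^N .
$$
The right side tends to $0$ locally uniformly. By Weyl's lemma, (2.4) is antiholomorphic in $y$. ∎

## 3. The obstruction

We now show that rather weak convergence assumptions already force Carleson's condition.

**Theorem 3.1 (Necessity of Carleson's condition).** *Each of the following implies that $\Lambda$ is a Carleson set.*

*(i) There is a subalgebra of $C^\infty(X)$ that contains a non-constant function, is stable under complex conjugation and $B_1$, and on which (1.1) converges locally uniformly for some fixed $\hbar\in\mathscr D$.*

*(ii) For some non-constant real $f\in C^\infty(X)$ and some negative $\hbar\in\mathscr D$, the series $f\star_\hbar f$ converges locally uniformly.*

*Proof.* Finite sets are Carleson sets, so we may assume that $\Gamma$ is non-elementary. Then $\Lambda$ is contained in every non-empty closed $\Gamma$-invariant subset of $\mathbb T$. Moreover, for each $\xi\in\Lambda$ there are $\gamma_n\in\Gamma$ and $\eta\in\Lambda$ such that
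$$
\gamma_n\to\xi,\qquad\gamma_n^{-1}\to\eta\qquad\text{pointwise on }\mathbb D. \tag{3.1}
$$
In both cases we have a non-constant real function $f$ to which Lemma 2.1 applies. Its extension satisfies $F=F^*$ and
$$
F(\gamma z,w)=F(z,\bar\gamma^{-1}w),\qquad\gamma\in\Gamma. \tag{3.2}
$$

(i) Call $G\in\mathcal H(\mathbb D^2)$ *slow* if $|G(z,w)|=O((1-|z|)^{-\varepsilon})$ for every $\varepsilon>0$, locally uniformly in $w$. The slow functions form an algebra that is stable under $\partial_w$ and under division by $1-zw$.

The exponent in Lemma 2.1 depends only on $\hbar$. Applying the lemma to all powers of $f$ and of $B_1(f,f)$, we see that $F$ and $F_zF_w$ are slow. Therefore
$$
\partial_z\big(F_w^3\big)=3F_w\,\partial_w(F_zF_w)-3F_{ww}\cdot F_zF_w
$$
is slow as well. Put $h=F_w^3$. By the Hardy–Littlewood theorem, $h(\cdot,w)$ is Hölder continuous on $\overline{\mathbb D}$ for every $w$. The set
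$$
E=\{\xi\in\mathbb T: h(\xi,w)=0\text{ for all }w\in\mathbb D\}
$$
is closed. It is $\Gamma$-invariant because $h(\gamma z,\bar\gamma w)\,\bar\gamma'(w)^3=h(z,w)$.

Differentiating (3.2) with respect to $z$ gives
$$
F_z(z,\bar\gamma_n^{-1}w)\,F_w(\gamma_nz,w)=\gamma_n'(z)\,(F_zF_w)(\gamma_nz,w).
$$
The right side tends to $0$, since $F_zF_w$ is slow and $|\gamma_n'(z)|=(1-|\gamma_nz|^2)/(1-|z|^2)$. We take third powers and use $F_z=(F_w)^*$ and (3.1). This yields
$$
\overline{h(\eta,\bar z)}\;h(\xi,w)=0\qquad\text{for all }z,w\in\mathbb D .
$$
So $E$ contains $\xi$ or $\eta$, and hence $E\supseteq\Lambda$. As $f$ is real and non-constant, $h(\cdot,w)\not\equiv0$ for some $w$. Now (C1) applies.

(ii) For negative $\nu$ the numbers $\kappa_n$ are eventually of one sign. Thus $\sum n^{1-\nu}|a_n(y)|^2<\infty$ for every $y$. By the Cauchy–Schwarz inequality, $\sum n^\alpha|a_n(y)|<\infty$ for $0<\alpha<|\nu|/2$. So $F(\cdot,w)$ is Hölder continuous on $\overline{\mathbb D}$ by (2.4), and so is $F(z,\cdot)$ because $F=F^*$.

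From (3.1) and (3.2) we get $F(\xi,w)=F(z,\bar\eta)$ for all $z,w\in\mathbb D$. Hence $c(\xi):=F(\xi,w)$ does not depend on $w$. The function $c$ is continuous and $\Gamma$-invariant on $\Lambda$, so it is constant. Choose $w$ such that $F(\cdot,w)\not\equiv c$, and apply (C1) to $F(\cdot,w)-c$. ∎

## 4. A Hadamard product on the bidisk

Factorial series are classically Mellin transforms of power series. In this section we identify the power series behind (1.1) and continue it to the whole bidisk.

Let $\mathcal E$ be the Fréchet space of those $F\in\mathcal H(\mathbb D^2)$ all of whose derivatives are bounded on $K\times\mathbb D$ and on $\mathbb D\times K$, for each compact $K\subset\mathbb D$. Such functions are smooth up to $\mathbb D\times\overline{\mathbb D}$ and $\overline{\mathbb D}\times\mathbb D$. The space $\mathcal E$ is stable under $F\mapsto F^\gamma$ and $F\mapsto F^*$. The complexified Lie algebra of $\operatorname{Aut}(\mathbb D)$ acts on it by the vector fields
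$$
L_{-1}=\partial_z-w^2\partial_w,\qquad L_0=z\partial_z-w\partial_w,\qquad L_1=z^2\partial_z-\partial_w .
$$

**Definition 4.1 (Hadamard product).** For $z,w\in\mathbb D$, $\zeta\in\mathbb T$ and $x\in[0,1]$ put
$$
u=\frac{\zeta-z}{1-w\zeta},\qquad \zeta_x=\frac{wu+x}{u+zx}.
$$
For $F,G\in\mathcal E$ define
$$
H_x(F,G)(z,w)=\frac1{2\pi i}\int_{\mathbb T}F(z,\zeta_x)\,G(\zeta,w)\,\frac{(1-zw)\,d\zeta}{(\zeta-z)(1-w\zeta)}. \tag{4.1}
$$

We write $H^{(m)}_x$ for the $m$-th derivative with respect to $x$.

**Proposition 4.2 (Basic properties).**

*(a) We have $|\zeta_x|\le1$ and*
$$
|(\zeta-z)(\zeta_x-w)|\le|(1-w\zeta)(1-z\zeta_x)|. \tag{4.2}
$$

*(b) The function $H_x(F,G)$ is holomorphic on $\mathbb D^2$ and smooth in $x\in[0,1]$, with*
$$
|H_x^{(m)}(F,G)(z,w)|\le \frac{C_m}{(1-|z|)^{2m+1}(1-|w|)}\ \max_{\zeta\in\mathbb T,\ j\le m}\big|(\partial_w^jF)(z,\zeta_x)\,G(\zeta,w)\big| . \tag{4.3}
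$$
*In particular, $H_x^{(m)}:\mathcal E\times\mathcal E\to\mathcal H(\mathbb D^2)$ is continuous, uniformly in $x$.*

*(c) On the diagonal $w=\bar z$,*
$$
H_x(F,G)=\sum_{n=0}^\infty\frac{B_n(F,G)}{n!^2}\,x^n. \tag{4.4}
$$
*The coefficients are $O(n^{-k})$ for every $k$, locally uniformly in $z$.*

*(d) We have $H_0^{(n)}=B_n/n!$, as well as $H_x(1,F)=H_x(F,1)=F$ and $H_x(F^\gamma,G^\gamma)=H_x(F,G)^\gamma$. Each $L_j$ is a derivation for $H_x^{(m)}$.*

*Proof.* (a) Let $\phi(u)=(z+u)/(1+wu)$. The map $\phi^{-1}$ has no pole in $\overline{\mathbb D}$, so $U=\phi^{-1}(\mathbb D)$ is a bounded disk containing $0$. For $u\in\partial U$ and $0<x\le1$, convexity gives $u/x\notin U$. Hence $|1/\zeta_x|=|\phi(u/x)|\ge1$. For $x=0$ we have $\zeta_0=w$. Inequality (4.2) follows from
$$
\frac{\zeta_x-w}{1-z\zeta_x}=\frac xu . \tag{4.5}
$$

(b) For $x<1$ the point $\zeta_x$ lies in $\mathbb D$ and is holomorphic in $(z,w)$, while $\zeta_1=\bar\zeta$. So $H_x(F,G)$ is holomorphic. Furthermore,
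$$
\partial_x\zeta_x=\frac{(1-z\zeta_x)^2}{u\,(1-zw)},\qquad |u\,(1-zw)|\ge\tfrac12(1-|z|)^2 .
$$
The kernel in (4.1) is at most $2(1-|z|)^{-1}(1-|w|)^{-1}$ in modulus. This gives (4.3).

(c) For $w=\bar z$ we have $|u|=1$. The two functions in (2.3) are then holomorphic on $\mathbb D$ and smooth on $\overline{\mathbb D}$, locally uniformly in $z$. So their Taylor coefficients decrease rapidly. By (4.5), the integral (4.1) is the constant term in $u$ of their product at $v=x/u$, which is (4.4).

(d) The identities hold on the diagonal by (4.4), and hence everywhere. Differentiating the invariance along one-parameter subgroups gives the last claim. ∎

For $\hbar\in\mathscr D$ choose an integer $m\ge2$ with $\operatorname{Re}\nu>1-m$, and set
$$
F\star_\hbar G:=\sum_{n=0}^{m-1}\frac{B_n(F,G)}{n!\,(\nu)_n}+\frac1{(\nu)_{m-1}}\int_0^1H^{(m)}_x(F,G)\,(1-x)^{\nu+m-2}\,dx . \tag{4.6}
$$
We say that $F$ has *moderate growth* if $(1-|z|)^N(1-|w|)^NF$ is bounded for some $N$.

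**Proposition 4.3 (The star product on the bidisk).** *Let $F,G,R\in\mathcal E$.*

*(a) The series (1.1) for the traces of $F$ and $G$ converges absolutely and locally uniformly on $\mathscr D\times\mathbb D$. Its sum is the trace of (4.6). In particular, (4.6) does not depend on $m$.*

*(b) If $G$ has moderate growth and $F\star_\hbar G,\ G\star_\hbar R\in\mathcal E$, then*
$$
(F\star_\hbar G)\star_\hbar R=F\star_\hbar(G\star_\hbar R).
$$

*Proof.* (a) Convergence follows from (2.1) and Proposition 4.2(c). Insert (4.4) into (4.6) and use Euler's beta integral in the form
$$
\frac1{(\nu)_{m-1}}\int_0^1\frac{n!\,x^{n-m}}{(n-m)!}\,(1-x)^{\nu+m-2}\,dx=\kappa_n,\qquad n\ge m.
$$

(b) For $\operatorname{Re}\nu>1$ consider Berezin's integral [4]
$$
\frac{\nu-1}{\pi}\int_{\mathbb D}F(z,\bar\zeta)\,G(\zeta,w)\left(\frac{(1-zw)(1-|\zeta|^2)}{(1-z\bar\zeta)(1-\zeta w)}\right)^{\nu}\frac{dA(\zeta)}{(1-|\zeta|^2)^2}.
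$$
As a bilinear operation it commutes with $\operatorname{Aut}(\mathbb D)$, and at $z=w=0$ it equals (1.1). It therefore equals $F\star_\hbar G$ on the diagonal, and hence on $\mathbb D^2$.

Now expand
$$
(1-zw)^{-\nu}F=\sum_n F_n(z)\,w^n,\qquad(1-zw)^{-\nu}G=\sum_n G_n(w)\,z^n .
$$
These coefficients decrease rapidly in $n$, locally uniformly in all parameters. Integrating term by term gives
$$
(1-zw)^{-\nu}\,(F\star_\hbar G)(z,w)=\sum_n\kappa_nF_n(z)\,G_n(w). \tag{4.7}
$$
By analytic continuation, (4.7) holds for all $\hbar\in\mathscr D$.

If $G$ has moderate growth, the Taylor coefficients $G_{nl}$ of $(1-zw)^{-\nu}G$ grow at most polynomially. Write $(1-zw)^{-\nu}R=\sum_l R_l(w)z^l$. By (4.7), both triple products equal the absolutely convergent series
$$
(1-zw)^\nu\sum_{n,l}F_n(z)\,\kappa_n\,G_{nl}\,\kappa_l\,R_l(w).\qquad∎
$$

## 5. Poincaré series

Our next goal is a class of $\Gamma$-invariant functions in $\mathcal E$ that is stable under all $H_x^{(m)}$. Carleson's condition is not needed in this section. It will only be used to show that the class is large.

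Put $\|\gamma\|=(1-|\gamma(0)|)^{-1}$. Small hyperbolic disks around the orbit of $0$ are disjoint, so
$$
\sum_{\gamma\in\Gamma}\|\gamma\|^{-2}<\infty .
$$
On $\overline{\mathbb D}$ we have the elementary bounds
$$
|\gamma^{(j)}|\le C_j\|\gamma\|^j,\qquad 1-|\gamma z|\ge\frac{1-|z|}{C\|\gamma\|},\qquad\delta(\gamma z)\le2\|\gamma\|\,\delta(z)\quad(\gamma\in\Gamma). \tag{5.1}
$$

**Lemma 5.1 (Four points and the limit set).** *There is a constant $C$ such that the following holds for all $\gamma\in\Gamma$.*

*(a) For $z\in\mathbb D$ we have $\delta(\gamma z)\le C\,\|\gamma\|^{-1/2}(1-|z|)^{-1}$.*

*(b) In the notation of Definition 4.1,*
$$
\delta(z)\,\delta(\overline{\zeta_x})\,\delta(\gamma\zeta)\,\delta(\gamma\bar w)\le C\,\|\gamma\|^{-1/4}.
$$

*Proof.* We may assume that $\Gamma$ is non-trivial. Let $p=\gamma^{-1}(0)$, $q=\gamma(0)$ and $\rho=\|\gamma\|^{-1/2}$. For $y\in\overline{\mathbb D}$,
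$$
|\gamma y-q|=\frac{|y|\,(1-|p|^2)}{|1-\bar py|}\le\frac{2\rho^2}{|1-\bar py|}\le\frac{2\rho^2}{|y-p|}. \tag{5.2}
$$

We claim that
$$
\delta(p),\ \delta(q)\le C\rho .
$$
If $\Lambda$ contains two points, one of them has distance bounded below from $p$. Applying (5.2) to this point gives $\delta(q)\le C\rho^2$. If $\Lambda=\{\xi\}$, then $\Gamma$ is parabolic. So $|\gamma'(\xi)|=1$, which means $|\xi-p|^2=1-|p|^2$. Replacing $\gamma$ by $\gamma^{-1}$ completes the proof of the claim in both cases.

Part (a) follows from the claim and (5.2).

For (b), it suffices to show that one of the four factors is $O(\rho^{1/2})$. If $|\zeta-p|\ge\rho$ or $|\bar w-p|\ge\rho$, then (5.2) shows that $\delta(\gamma\zeta)$ or $\delta(\gamma\bar w)$ is $O(\rho)$. Otherwise $|1-w\zeta|\le4\rho$, and (4.2) yields
$$
|\zeta-z|\,|\zeta_x-w|\le8\rho .
$$
Then $z$ or $\overline{\zeta_x}$ is within $O(\rho^{1/2})$ of $p$, and the claim finishes the proof. ∎

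**Definition 5.2 (Symbols flat on the limit set).** For $N\in\mathbb N_0$ let $\mathcal J^N$ be the Fréchet space of all $S\in\mathcal H(\mathbb D^2)$ for which the seminorms
$$
\sup_{(z,w)\in\mathbb D^2}\frac{(1-|z|)^N(1-|w|)^N\,|PS(z,w)|}{\big(\delta(z)\,\delta(\bar w)\big)^k} \tag{5.3}
$$
are finite. Here $k$ runs through $\mathbb N_0$, and $P$ runs through all monomials in $L_{-1},L_0,L_1$.

The spaces $\mathcal J^N$ increase with $N$. Each is stable under the $L_j$ and under $S\mapsto S^*$. It is essential that $N$ depends neither on $P$ nor on $k$.

**Lemma 5.3 (Boundary regularity).** *Let $S$ range over a bounded subset of $\mathcal J^N$. For all $j,k\in\mathbb N_0$,*
$$
|\partial_w^jS(z,w)|\le C\,\big(\delta(z)\delta(\bar w)\big)^k\,(1-|z|)^{-2N-j-2}\qquad\text{on }\mathbb D\times\overline{\mathbb D}.
$$
*The same holds with the roles of the variables exchanged. In particular, $\mathcal J^N\subseteq\mathcal E$.*

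*Proof.* The field $L_0$ multiplies the Taylor coefficient $S_{mn}$ by $m-n$. Hence Cauchy's estimates give, for every $l$,
$$
|S_{mn}|\le C\,(m+1)^N(n+1)^N(1+|m-n|)^{-l}.
$$
Since $n+1\le(m+1)(1+|m-n|)$, summation yields
$$
|\partial_w^jS(z,w)|\le C\,(1-|z|)^{-2N-j-1}\qquad\text{for all }j. \tag{5.4}
$$

Abbreviate $t=\delta(z)\delta(\bar w)$. Cauchy's estimate on the disk of radius $(1-|w|)/2$ about $w$ gives, for every $l$,
$$
|\partial_w^jS(z,w)|\le C\,t^{\,l}\,(1-|z|)^{-N}(1-|w|)^{-N-j}. \tag{5.5}
$$

Let $k\ge1$, and put $\varepsilon=(t/4)^k$ and $w'=(1-\varepsilon)w$. Then $1-|w'|\ge\varepsilon$ and $\delta(\overline{w'})\le2\delta(\bar w)$. Apply (5.5) at $w'$ with $l=k(N+j+1)$, and pass from $w'$ to $w$ using (5.4) for $j+1$. Both terms are $O\big(t^k(1-|z|)^{-2N-j-2}\big)$. ∎

**Lemma 5.4 (Convergence of Poincaré series).** *The series*
$$
\Theta S:=\sum_{\gamma\in\Gamma}S^\gamma
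$$
*converges absolutely in $\mathcal E$, uniformly for $S$ in a bounded subset of $\mathcal J^N$. Its sum is $\Gamma$-invariant and has moderate growth.*

*Proof.* By Lemma 5.3, (5.1) and Lemma 5.1(a), there are exponents $c_j$ independent of $k$ such that
$$
|\partial_w^j(S^\gamma)(z,w)|\le C\,\|\gamma\|^{c_j-k/2}\,(1-|z|)^{-c_j-k}
$$
for every $k$. The same holds with the variables exchanged. Choose $k>2c_j+4$. Mixed derivatives are then handled by Cauchy's estimate. ∎

The following estimate is the heart of the construction.

**Proposition 5.5 (Rapid decay of products).** *Let $m\in\mathbb N_0$ and $N'=2N+3m+3$. Let $S$ and $T$ range over a bounded subset of $\mathcal J^N$. Then every seminorm of*
$$
H^{(m)}_x(S,T^\gamma)\qquad\text{in }\mathcal J^{N'}
$$
*decays faster than any power of $\|\gamma\|$, uniformly in $S$, $T$ and $x\in[0,1]$. Moreover,*
$$
H^{(m)}_x(\Theta S,\Theta T)=\Theta\Big(\sum_{\gamma\in\Gamma}H^{(m)}_x(S,T^\gamma)\Big). \tag{5.6}
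$$

*Proof.* Let $\Pi$ be the maximum over $\zeta\in\mathbb T$ of the product of four distances in Lemma 5.1(b). We insert Lemma 5.3 into (4.3), once for $S$ at $(z,\zeta_x)$ and once for $T$ at $(\gamma\zeta,\bar\gamma w)$. With (5.1), this gives for every $l$
$$
|H^{(m)}_x(S,T^\gamma)(z,w)|\le C\,\|\gamma\|^{2N+2}\,(1-|z|)^{-N'}(1-|w|)^{-N'}\,\Pi^{\,l}.
$$
By (5.1) and Lemma 5.1(b), respectively,
$$
\Pi\le C\,\|\gamma\|\,\delta(z)\delta(\bar w)\qquad\text{and}\qquad\Pi\le C\,\|\gamma\|^{-1/4}.
$$
Use the first bound $k$ times and the second $l-k$ times. Since $l$ is arbitrary, the seminorms (5.3) with $P=1$ decay as claimed.

For general $P$, recall that the $L_j$ are derivations for $H_x^{(m)}$. Also, $L_j(T^\gamma)=(LT)^\gamma$, where $L$ is a linear combination of $L_{-1},L_0,L_1$ with coefficients $O(\|\gamma\|)$. So $PH^{(m)}_x(S,T^\gamma)$ is a finite sum of terms of the type already treated, with coefficients that grow polynomially in $\|\gamma\|$.

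Finally, by Lemma 5.4 and Proposition 4.2, the left side of (5.6) is the absolutely convergent series
$$
\sum_{\gamma,\gamma'}H^{(m)}_x(S^{\gamma'},T^{\gamma\gamma'})=\sum_{\gamma,\gamma'}H^{(m)}_x(S,T^{\gamma})^{\gamma'}.\qquad∎
$$

## 6. The Wick star product on $X$

We can now prove the main result.

**Theorem 6.1 (Convergent Wick star products on hyperbolic surfaces).** *For a hyperbolic Riemann surface $X=\mathbb D/\Gamma$ the following are equivalent.*

*(a) The limit set of $\Gamma$ is a Carleson set.*

*(b) For some $\hbar\in\mathscr D$, the series (1.1) converges locally uniformly on a subalgebra of $C^\infty(X)$ that contains a non-constant function and is stable under complex conjugation and $B_1$.*

*(c) For some negative $\hbar\in\mathscr D$ and some non-constant real $f\in C^\infty(X)$, the series $f\star_\hbar f$ converges locally uniformly.*

*(d) There is a Fréchet space $\mathcal A$ of real analytic functions on $X$, with $1\in\mathcal A$, that is continuously and densely embedded in $C^\infty(X)$ and has the following properties.*

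1. *Complex conjugation and all $B_n$ act continuously on $\mathcal A$. In particular, $\mathcal A$ is a Poisson algebra.*
2. *For $f,g\in\mathcal A$, the series (1.1) converges absolutely and locally uniformly on $\mathscr D\times X$. For every $\hbar\in\mathscr D$, it makes $\mathcal A$ an associative algebra with continuous multiplication.*
3. *The map $\mathscr D\ni\hbar\mapsto f\star_\hbar g\in\mathcal A$ is holomorphic.*
4. *For every $M\in\mathbb N_0$,*
$$
f\star_\hbar g-\sum_{n=0}^{M}\frac{B_n(f,g)}{n!\,(1/\hbar)_n}=O(|\hbar|^{M+1})
$$
*in the topology of $\mathcal A$, as $\hbar\to0$ with $\operatorname{Re}\hbar\ge0$.*

*Proof.* Clearly (d) implies (b) and (c), and each of these implies (a) by Theorem 3.1. Assume (a). We construct $\mathcal A$ as a space of $\Gamma$-invariant functions in $\mathcal E$, which we identify with their traces.

*Step 1: Admissible sets.* Call $\mathcal B\subseteq\mathcal E$ *admissible* if
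$$
\mathcal B=\{c+\Theta S:\ |c|\le r,\ S\in\mathcal S\},
$$
where $\mathcal S\subseteq\mathcal J^N$ is defined, for some $N$, by a finite upper bound on each of the seminorms (5.3).

By Montel's theorem, $\mathcal S$ is compact in $\mathcal H(\mathbb D^2)$. By Lemma 5.4, $\Theta$ is continuous on $\mathcal S$ for locally uniform convergence. Thus $\mathcal B$ is absolutely convex, compact in $\mathcal H(\mathbb D^2)$ and bounded in $\mathcal E$. Its linear span is therefore a Banach space with unit ball $\mathcal B$.

Let $a$ be the function from (C2). Each derivative of $a$ is $O(\delta^k)$ for every $k$, so the countably many functions
$$
a(z)\,\overline{a(\bar w)}\,z^iw^j \tag{6.1}
$$
belong to $\mathcal J^0$. By Propositions 5.5 and 4.2(d), we can recursively choose admissible sets $\mathcal B_1\subseteq\mathcal B_2\subseteq\dots$ with the following properties:

* their union contains $1$ and the Poincaré series of all functions (6.1);
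* $\mathcal B_j^*\subseteq\mathcal B_{j+1}$;
* $H^{(m)}_x(F,G)\in\mathcal B_{j+1}$ whenever $F,G\in\mathcal B_j$, $m\le j$ and $x\in[0,1]$.

Let $(V_j,|\cdot|_j)$ be the Banach space with unit ball $\mathcal B_j$.

*Step 2: The Fréchet space.* Let $p_1\le p_2\le\dots$ be seminorms defining $\mathcal E$. By recursion on $k$, choose weights $\omega_k(j)\ge1$, non-decreasing in $j$ and in $k$, such that
$$
\omega_k(j)\ge\sup_{\mathcal B_j}p_k,\qquad \omega_{k+1}(j)\ge\omega_k\big(\max\{j,k\}+1\big). \tag{6.2}
$$
Consider the sequences $(F_j)$ with $F_j\in V_j$ and
$$
\sum_j\omega_k(j)\,|F_j|_j<\infty\qquad\text{for all }k .
$$
They form a Fréchet space, which summation maps continuously into $\mathcal E$. Let $\mathcal A$ be the image, with the quotient seminorms $\|\cdot\|_k$. Then $\mathcal A$ is a Fréchet space, continuously embedded in $\mathcal E$. The subspace $\bigcup_jV_j$ is dense in $\mathcal A$ and consists of functions of moderate growth. By (6.2), $\|F^*\|_k\le\|F\|_{k+1}$.

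*Step 3: The products.* For a complex measure $\sigma$ on $[0,1]$ put
$$
H^{m}_\sigma(F,G)=\int H^{(m)}_x(F,G)\,d\sigma(x).
$$
Let $F_i\in V_i$ and $G_j\in V_j$, and put $l=\max\{i,j,m\}+1$. Since $\mathcal B_l$ is compact and absolutely convex,
$$
|H^m_\sigma(F_i,G_j)|_l\le\|\sigma\|\,|F_i|_i\,|G_j|_j .
$$
For $k\ge m$, (6.2) gives $\omega_k(l)\le\omega_{k+1}(i)\,\omega_{k+1}(j)$. We sum over $i$ and $j$, which is allowed by Proposition 4.2(b). This shows that $H^m_\sigma$ maps $\mathcal A\times\mathcal A$ into $\mathcal A$, with
$$
\|H^m_\sigma(F,G)\|_k\le\|\sigma\|\,\|F\|_{k+1}\|G\|_{k+1},\qquad k\ge m. \tag{6.3}
$$

Taking for $\sigma$ the point mass at $0$ proves property 1. By (4.6) and (6.3), $\star_\hbar$ is a continuous multiplication on $\mathcal A$. It is given by the series (1.1), according to Proposition 4.3(a). It is associative on $\bigcup_jV_j$ by Proposition 4.3(b), and hence on $\mathcal A$ by continuity. This is property 2.

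The map $\nu\mapsto(1-x)^{\nu+m-2}$ is holomorphic from $\{\operatorname{Re}\nu>1-m\}$ to $L^1[0,1]$. So (4.6) and (6.3) give property 3.

If $\operatorname{Re}\nu\ge0$ and $m\ge2$, this function has $L^1$-norm at most $1$, and $|(\nu)_n|\ge|\nu|^n$. Formula (4.6) with $m=M+2$ therefore gives property 4.

*Step 4: Density.* By Lemma 5.1(a) and (5.1), the linear map
$$
\varphi\mapsto\sum_{\gamma\in\Gamma}\big(|a|^2\varphi\big)\circ\gamma
$$
is continuous from $C^\infty(\overline{\mathbb D})$ to $C^\infty(X)$. Since $a$ has no zeros in $\mathbb D$, its image contains all compactly supported smooth functions on $X$. It maps the polynomials in $z$ and $\bar z$ into $\mathcal A$, by (6.1). These polynomials are dense in $C^\infty(\overline{\mathbb D})$, so $\mathcal A$ is dense in $C^\infty(X)$. ∎

**Corollary 6.2 (Surfaces of finite type).** *A hyperbolic Riemann surface with finitely generated fundamental group has the properties of Theorem 6.1 if and only if its hyperbolic area is infinite. In particular, a finitely connected hyperbolic plane domain has them if and only if some component of its complement in $\hat{\mathbb C}$ is not a point.*

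*Proof.* If the area is finite, then $\Lambda=\mathbb T$, which is not a Carleson set.

Otherwise $\Gamma$ is finitely generated and of the second kind. It is classical that $\Lambda$ is then a Carleson set (compare [14]); we recall why. The set $\Lambda$ has measure zero, and $\sum_\gamma\|\gamma\|^{-s}<\infty$ for some $s<1$; see [2]. Moreover, $\mathbb T\setminus\Lambda$ is covered by the $\Gamma$-translates of a compact set $J\subset\mathbb T\setminus\Lambda$. On $J$ we have $|\gamma'|\le C\|\gamma\|^{-1}$, and $\delta\circ\gamma\ge c\|\gamma\|^{-1}$ by (5.1). Hence
$$
\int_{\mathbb T}|\log\delta|\,|d\zeta|\le C\sum_{\gamma\in\Gamma}\frac{1+\log\|\gamma\|}{\|\gamma\|}<\infty.\qquad∎
$$

We close with some comments on the scope of Theorem 6.1.

**Remark 6.3.**

(a) For infinitely generated groups, being of the second kind is not enough. Near each point $e^{i/\log n}$, $n\ge2$, pair two very small disjoint geodesics by a hyperbolic transformation. These transformations generate a Fuchsian group of the second kind. Its limit set contains a sequence with gaps $\ell_n\asymp1/(n\log^2n)$. Since $\sum\ell_n\log(1/\ell_n)=\infty$, condition (1.2) fails.

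(b) Condition (b) of the theorem concerns algebras, not individual products. On a compact surface, an eigenfunction $f$ of the Laplacian with eigenvalue $\lambda$ satisfies the well-known identity
$$
\|D^nf\|_2^2=\prod_{j<n}\big(\lambda+j(j+1)\big)\,\|f\|_2^2=O(n!^2/n).
$$
So (1.1) converges in $L^1$ for pairs of eigenfunctions when $\operatorname{Re}(1/\hbar)>1$. What the theorem excludes is a common value of $\hbar$ for all powers of a non-constant real $f$ and of $B_1(f,f)$.

(c) Stability under $B_1$ is automatic whenever the first order expansion $f\star_\hbar g=fg+\hbar B_1(f,g)+o(\hbar)$ holds inside the algebra. We do not know whether, in condition (b) of the theorem, it can be replaced by stability under a non-vanishing Poisson bracket.

(d) In contrast to the algebra $\mathcal H(\Omega)$ of [9], we do not claim that the partial sums of (1.1) converge in the topology of $\mathcal A$. They converge locally uniformly on $X$, and their limit lies in $\mathcal A$. The space $\mathcal A$ depends on the choices made in Steps 1 and 2. The union $\mathbb C+\bigcup_N\Theta(\mathcal J^N)$ involves no such choices, and the proof shows that it too is an associative algebra for every $\hbar\in\mathscr D$.
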